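\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\gc}{\gamma_{crit}}
\newcommand{\ehat}{\widehat E}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gen}{gen}

\title{Ground states and infinitely many solutions for the spinorial Brezis-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
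\maketitle

\begin{abstract}
On a closed Riemannian spin manifold of dimension $m\ge2$ we consider the critical Dirac equation
\[
 D\psi=\la\psi+f(|\psi|)\psi+|\psi|^{\frac2{m-1}}\psi
\]
with a subcritical term $f\ge0$. For $f(s)=\alpha s^{p-2}$, $\alpha>0$, $2<p<\frac{2m}{m-1}$, we obtain a ground state for every $\la\in\R$, nonpositive eigenvalues of $D$ included. If $m\ge3$ we obtain infinitely many solutions for every $\la\in\R$. For $f=0$ there are infinitely many solutions if $\la>0$ and $m\ge4$, and in every dimension there is a ground state for all $\la$ outside a bounded set. No symmetry of the manifold is required. For general $f$ and $m\ge3$ ground states exist above an explicit threshold $-\kappa(f)\in[-\infty,0]$. Examples on the round sphere show that this threshold is sharp, and that eigenvalues are a true obstruction in dimension two. This answers questions of Bartsch and Xu.

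\medskip\noindent{\bf MSC 2020:} Primary: 53C27; Secondary: 35R01, 35B33, 58E05

\noindent{\bf Keywords.} Dirac operator; critical exponent; ground state; resonance; Pohozaev identity; infinitely many solutions
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M,g,\sigma)$ is a closed Riemannian spin manifold of dimension $m\ge2$, with spinor bundle $\mathbb S(M)$ and Dirac operator $D$. Our subject is the equation
\begin{equation}\label{NLD}
 D\psi=\la\psi+f(|\psi|)\psi+|\psi|^{2^*-2}\psi,\qquad 2^*=\frac{2m}{m-1},\tag{NLD}
\end{equation}
with $\la\in\R$ and a subcritical function $f$. It contains the spinorial Brezis-Nirenberg equation
\begin{equation}\label{BND}
 D\psi=\la\psi+|\psi|^{2^*-2}\psi.\tag{BND}
\end{equation}
With $F(s)=\int_0^sf(t)t\,dt$, the solutions of \eqref{NLD} are the critical points of
\[
 \cl_\la(\psi)=\frac12\int_M((D-\la)\psi,\psi)-\int_MF(|\psi|)-\frac1{2^*}\int_M|\psi|^{2^*}
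\]
on $E=H^{1/2}(M,\mathbb S(M))$. This functional is strongly indefinite, and Palais-Smale sequences can concentrate once the energy reaches
\[
 \gc=\frac1{2m}\Big(\frac m2\Big)^m\omega_m,\qquad \omega_m=\vol(S^m).
\]

Isobe \cite{I} solved \eqref{BND} for $m\ge4$ and $0<\la\notin\spec(D)$. The work closest to ours is that of Bartsch and Xu \cite{BX}. Their main theorem gives ground states of \eqref{NLD} for $\la>0$. Under additional smoothness and growth conditions on $f$, it also covers those $\la\le0$ which are not eigenvalues. They obtain finitely many further solutions in certain ranges of $\la$. In \cite[Remarks 2.2\,c) and 2.11\,c)]{BX} they ask:
\begin{itemize}
\item[(Q1)] Under the additional conditions on $f$, is there a ground state at the nonpositive eigenvalues?
\item[(Q2)] Without these conditions, for instance for \eqref{BND}, is there a ground state for $\la\le0$?
\item[(Q3)] Do the scalar multiplicity theorems, such as that of Devillanova and Solimini \cite{DS}, have analogues for \eqref{BND}?
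\end{itemize}

Much of the other work on critical Dirac equations concerns the conformally invariant case $\la=0$, $f=0$. There it is still unknown in general whether the ground state level is below $\gc$ when $M$ is not conformal to the sphere; see \cite{AGHM} and the account in \cite{WX}. The bubbles of least energy are classified in \cite{BMW}, and blow-up on $S^m$ at the first bubble energy is studied in \cite{LT}. Infinite families of solutions have been found by symmetry or separation of variables on spheres, tori and products \cite{Ma,WX}. We know of no earlier result giving infinitely many solutions of \eqref{NLD} on a general manifold.

We show that the answer to (Q1) is yes for $m\ge3$, under weaker hypotheses on $f$. For $m=2$ it is yes for all powers, but no in general. The answer to (Q2) is yes outside a bounded set of parameters; for \eqref{BND} on $S^m$ the exceptional set is exactly $[-\frac m2,0)$. As to (Q3), we prove that \eqref{BND} has infinitely many solutions for all $\la>0$ if $m\ge4$. After adding a subcritical power, this holds for all $\la\in\R$ and $m\ge3$.

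We work on the Nehari-Pankov manifold, as in \cite{SW,BX}. We estimate its levels by convex duality, an idea taken from \cite{I}. This makes it unnecessary to project test spinors onto the manifold, and it shows exactly what a kernel of $D-\la$ costs. For large $|\la|$ we replace bubbles by waves in thin sectors, modelled on Knapp's example in Fourier restriction theory.

For (Q3) we need compactness at all energy levels. The plan of that proof is due to Devillanova and Solimini \cite{DS}: split the solution in two Lebesgue norms, find a good annulus, and apply a local Pohozaev identity. See \cite{BBD} and its references for scalar versions with superlinear perturbations. We locate the relevant scale from the level sets of $|\psi|$, so no bubble decomposition is needed. A genus estimate for the critical Sobolev embedding then shows that the min-max values diverge.

\section{Statement of the main results}

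We write $\spec(D)=\{\la_k:k\in\Z\}$ in increasing order, and
\[
 h(s)=f(s)+s^{2^*-2},\qquad H(s)=\int_0^sh(t)t\,dt .
\]
The basic hypotheses of \cite{BX} are assumed in the whole paper.
\begin{itemize}
\item[$(f_1)$] $f\in C([0,\infty))$, $f\ge0$ and $f(0)=0$.
\item[$(f_2)$] $f(s)=o(s^{2^*-2})$ as $s\to\infty$.
\item[$(f_3)$] $h$ is strictly increasing.
\end{itemize}
Let $E=E_\la^+\oplus E_\la^0\oplus E_\la^-$ be the splitting given by the sign of $D-\la$. Put
\[
 \ehat_\la(w)=\{tw+\chi:t\ge0,\ \chi\in E_\la^0\oplus E_\la^-\},\qquad
 c(\la)=\inf_{w\in E_\la^+\setminus\{0\}}\ \sup_{\ehat_\la(w)}\cl_\la .
\]
Every nontrivial solution has energy at least $c(\la)>0$. A \emph{ground state} is a solution with energy $c(\la)$, that is, a minimizer on the Nehari-Pankov manifold. These are the least energy solutions constructed in \cite{BX}, and we understand (Q1) and (Q2) in this sense.

For $x\in\R^m$ let $U_\eps(x)=\big(\frac{m\eps}{\eps^2+|x|^2}\big)^{\frac{m-1}2}$, and define
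\[
 I(\eps)=\int_{|x|<1}U_\eps^2\,dx,\qquad J(\eps)=\int_{|x|<1}F(U_\eps)\,dx,\qquad
 \kappa(f)=\limsup_{\eps\to0}\frac{2J(\eps)}{I(\eps)}\in[0,\infty].
\]
On surfaces we also use the following condition. Its label continues the list in \cite{BX}.
\begin{itemize}
\item[$(f_6)$] For some $q\in(2,4]$ and $q'=\frac q{q-1}$: \ $\displaystyle\liminf_{s\to0}\frac{h(s)}{s^{q-2}}>0$ \ and \ $\displaystyle\limsup_{s\to\infty}\frac{F(s)}{s^{4-q'}}=\infty$.
\end{itemize}

\begin{Thm}\label{T1}
In each of the following cases $c(\la)<\gc$, and \eqref{NLD} has a ground state.
\begin{itemize}
\item[\rm a)] $\la>-\kappa(f)$, and $\la\notin\spec(D)$ if $m=2$.
\item[\rm b)] $m=2$, $(f_6)$ holds, and $\la\in\R$ is arbitrary.
\item[\rm c)] $|\la|\ge\Lambda$, where $\Lambda$ depends only on $(M,g,\sigma)$.
\end{itemize}
As $|\la|\to\infty$, the level $c(\la)$ tends to $0$ and the number of $S^1$-orbits of solutions tends to infinity, uniformly in $f$. On each interval $[\la_{k-1},\la_k)$ the function $c$ is continuous and nonincreasing, with limit $0$ at $\la_k$.
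\end{Thm}

\begin{Rem}\label{R1}
a) Up to a positive factor, $I(\eps)$ is asymptotic to $\eps$ if $m\ge3$ and to $\eps|\ln\eps|$ if $m=2$. Hence the condition
\[
 \frac{\eps^{m-1}}{|\ln\eps|^{\max\{3-m,0\}}}\int_0^{1/\eps}F\Big(\big(\eps(1+r^2)\big)^{-\frac{m-1}2}\Big)r^{m-1}dr\to\infty\quad\text{as }\eps\to0\tag{$f_5$}
\]
of \cite{BX} implies $\kappa(f)=\infty$. Thus we remove the assumptions $f\in C^1$, $f'>0$ and $(f_4)$: $f(s)s=o(F(s)^{\frac{m+1}{2m}})$ from \cite[Theorem 2.1\,b)]{BX}. For $m\ge3$ we also remove all restrictions on $\la$.

b) If $m\ge3$, the region $\{U_\eps\le s_0\}$ contributes only $o(\eps)$ to $I(\eps)$, for each $s_0$. Therefore $\kappa(f)=\lim_{s\to\infty}f(s)$ whenever this limit exists in $[0,\infty]$.

c) Let $m=2$. If $\limsup_{s\to\infty}F(s)/s^{8/3}=\infty$, then $(f_6)$ holds with $q=4$. If $f(s)=\alpha s^{p-2}$ with $\alpha>0$ and $2<p<4$, it holds with $q=p$, because $p+\frac p{p-1}>4$.
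\end{Rem}

The next theorem shows that the restrictions in Theorem~\ref{T1} cannot simply be dropped.

\begin{Thm}\label{T2}
Let $M$ be the unit sphere $S^m$.
\begin{itemize}
\item[\rm a)] \eqref{BND} has a ground state if and only if $\la\notin[-\frac m2,0)$.
\item[\rm b)] Let $f$ be strictly increasing with limit $\kappa\le\frac m2$ at infinity. Then \eqref{NLD} has no ground state for $\la\in[-\frac m2,-\kappa]$.
\item[\rm c)] Let $m=2$. There is $\delta>0$ such that \eqref{NLD} has no ground state at the eigenvalue $\la=-1$ whenever $f(s)\le\delta\min\{s^2,s^{2/3}\}$ for all $s$.
\end{itemize}
\end{Thm}

Part c) applies to $f(s)=\delta s^2(1+s)^{-4/3}$, which satisfies all hypotheses of \cite[Theorem~2.1\,b)]{BX}. It also shows that the exponent $8/3$ in Remark~\ref{R1}\,c) is optimal.

Our multiplicity theorem is stated in terms of the function
\[
 \Pi_\la(s)=\frac\la2s^2+mF(s)-\frac{m-1}2f(s)s^2
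\]
and the condition
\begin{itemize}
\item[$(f_7^\pm)$] There are $c,C>0$ and $p\ge2$ with $p>\frac{m+1}{m-1}$ such that $\pm\Pi_\la(s)\ge cs^p-C$ for all $s\ge0$.
\end{itemize}
By $(f_2)$, such a $p$ is smaller than $2^*$.

\begin{Thm}\label{T3}
\begin{itemize}
\item[\rm a)] If $(f_7^+)$ or $(f_7^-)$ holds, then for each $K$ the solutions of \eqref{NLD} with $\cl_\la\le K$ form a compact subset of $E\cap C^0$.
\item[\rm b)] If $(f_7^+)$ holds, then \eqref{NLD} has a sequence of solutions whose energies tend to infinity.
\end{itemize}
\end{Thm}

For $f(s)=\alpha s^{p-2}$ we have $\Pi_\la(s)=\frac\la2s^2+\alpha(\frac mp-\frac{m-1}2)s^p$. This gives two corollaries.

\begin{Cor}
If $m\ge4$, then \eqref{BND} has infinitely many $S^1$-orbits of solutions for every $\la>0$.
\end{Cor}

\begin{Cor}
Let $\alpha>0$ and $2<p<2^*$. For every $\la\in\R$ the equation
\[
 D\psi=\la\psi+\alpha|\psi|^{p-2}\psi+|\psi|^{2^*-2}\psi
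\]
has a ground state. It has infinitely many $S^1$-orbits of solutions if $m\ge3$, or if $m=2$ and $p>3$.
\end{Cor}

\begin{Rem}
a) There is one case of \cite[Theorem 2.1]{BX} that we neither use nor recover: $m=2$, $(f_6)$ fails, and $\la$ is one of the finitely many eigenvalues in $(0,\Lambda)$. The proof in \cite[Section 7.1]{BX} bounds the best $L^{2^*}$-approximation of a bubble in $\ker(D-\la)$ by $C\eps^{(m-1)/2}$, and we could not confirm this bound. In our computation for $f=0$ the kernel costs $\eps^{m(m-1)/(m+1)}$. This is harmless for $m\ge3$, but it exceeds the gain $\eps|\ln\eps|$ for $m=2$. The same term causes Theorem~\ref{T2}\,c). Eigenvalues are a known difficulty also for the scalar problem in dimension four \cite{GR}.

b) We do not know whether \eqref{BND} has infinitely many solutions on every $M$ when $m\le3$ or $\la\le0$.
\end{Rem}

\section{Preliminaries on spinors}

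We write $|\cdot|_t$ for the $L^t$-norm, $(\cdot,\cdot)_2$ for the real part of the $L^2$-product, and $2_*=\frac{2m}{m+1}$ for the exponent conjugate to $2^*$. There are continuous embeddings $W^{1,2_*}\subset E\subset L^{2^*}$. The components of $\psi$ in $E_\la^\pm$ and $E_\la^0$ are $\psi^\pm$ and $\psi^0$. We use the norm $\|\psi\|^2=\big||D-\la|^{1/2}\psi\big|_2^2+|\psi^0|_2^2$ on $E$, so that
\[
 Q(\psi):=((D-\la)\psi,\psi)_2=\|\psi^+\|^2-\|\psi^-\|^2 .
\]
Let $G_\la$ be the operator that vanishes on $E_\la^0$ and inverts $D-\la$ on its orthogonal complement. By elliptic theory, $G_\la:L^t\to W^{1,t}$ is bounded for $1<t<\infty$.

For a constant unit spinor $\Psi_0$ on $\R^m$, the bubbles
\[
 \Psi_\eps(x)=\frac{(m\eps)^{\frac{m-1}2}}{(\eps^2+|x|^2)^{\frac m2}}\,(\eps-x)\cdot\Psi_0
\]
satisfy $D\Psi_\eps=|\Psi_\eps|^{2^*-2}\Psi_\eps$, $|\Psi_\eps|=U_\eps$ and $\int_{\R^m}U_\eps^{2^*}=2m\gc$.

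\begin{Prop}[\cite{I,BMW}]\label{bubble}
A nontrivial solution of $D\psi=|\psi|^{2^*-2}\psi$ in $H^{1/2}(S^m)$ or in $\dot H^{1/2}(\R^m)$ satisfies $\int|\psi|^{2^*}\ge2m\gc$. On $\R^m$ equality holds only for translates of the bubbles.
\end{Prop}

On $S^m$ the eigenvalues of $D$ are $\pm(\frac m2+j)$, $j=0,1,\dots$. The eigenspinors for $-\frac m2$ have constant length, and their value at one point can be prescribed; see \cite{Gi}.

We shall need a Pohozaev identity.

\begin{Lem}\label{poh}
For $\psi\in W^{1,2}$ and a smooth vector field $X$,
\[
 2(D\psi,\nabla_X\psi)_2+\int_M\dv X\,\Real(D\psi,\psi)=\Big(\psi,\sum_ie_i\cdot\nabla_{\nabla_{e_i}X}\psi\Big)_2 ,
\]
where $(e_i)$ is a local orthonormal frame.
\end{Lem}

\begin{proof}
By density we may take $\psi$ smooth. Then
\[
 D\nabla_X\psi=\nabla_XD\psi+\sum_ie_i\cdot\nabla_{\nabla_{e_i}X}\psi+\tfrac12\mathrm{Ric}(X)\cdot\psi .
\]
Take the product with $\psi$ and integrate the first two terms by parts. The Ricci term drops out because Clifford multiplication by a vector is skew-adjoint.
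\end{proof}

\section{Compactness}

Fix $\la$ and an exponent $\bar p\in(2,2^*)$, with $\bar p>p$ if $(f_7^+)$ is assumed. For an integer $n\ge1$ let
\[
 h_n(s)=h(s)\quad\text{for }s\le n,\qquad h_n(s)=h(n)(s/n)^{\bar p-2}\quad\text{for }s>n,
\]
and put $h_\infty=h$. Define $H_n(s)=\int_0^sh_n(t)t\,dt$ and
\[
 \cl_{\la,n}(\psi)=\frac12Q(\psi)-\int_MH_n(|\psi|),\qquad
 \Pi_{\la,n}(s)=\frac\la2s^2+mH_n(s)-\frac{m-1}2h_n(s)s^2 .
\]
For $n=\infty$ these are $\cl_\la$ and $\Pi_\la$. Each $h_n$ is strictly increasing. With constants independent of $n$ we have
\begin{gather}
 h_n(s)\le C(1+s^{2^*-2}),\qquad H_n(s)\ge cs^{\bar p}-C,\label{growth}\\
 s^2+(h_n(s)s)^{2_*}\le C\big(1+h_n(s)s^2\big)\le C'\big(1+\tfrac12h_n(s)s^2-H_n(s)\big).\label{AR}
\end{gather}
The last inequality follows from $(f_2)$ on $[0,n]$. It extends to $[n,\infty)$ because $H_n(s)-h_n(s)s^2/\bar p$ is constant there. For $s\ge n$ we also have
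\[
 \Pi_{\la,n}(s)=\Pi_\la(n)+\frac\la2(s^2-n^2)+\Big(\frac m{\bar p}-\frac{m-1}2\Big)h(n)n^{2-\bar p}(s^{\bar p}-n^{\bar p}).
\]
Here $h(n)n^{2-\bar p}\to\infty$. Under $(f_7^+)$ we have $s^{\bar p}-n^{\bar p}\ge s^p-n^p\ge s^2-n^2$, so there is $n_0$ with
\begin{equation}\label{Pin}
 \Pi_{\la,n}(s)\ge cs^p-C\qquad\text{for all }s\ge0,\ n_0\le n\le\infty .
\end{equation}

\begin{Lem}\label{PS}
The Palais-Smale condition holds for $\cl_\la$ at all levels below $\gc$, and for $\cl_{\la,n}$ with $n<\infty$ at all levels.
\end{Lem}

\begin{proof}
The first statement is \cite[Proposition 4.3]{BX}. Along a Palais-Smale sequence of $\cl_{\la,n}$, inequality \eqref{AR} gives $|\psi|_2^2+|h_n(|\psi|)\psi|_{2_*}^{2_*}\le C(1+\|\psi\|)$. Testing the derivative with $\psi^\pm$ gives $\|\psi^\pm\|\le C|h_n(|\psi|)\psi|_{2_*}+o(1)$. So the sequence is bounded. Since $h_n$ is subcritical, $h_n(|\psi|)\psi$ converges in $E^*$ along a subsequence. As $\dim E_\la^0<\infty$, a subsequence converges in $E$.
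\end{proof}

The next lemma is our form of the two-norm estimate of \cite{DS}. For $0<a<\frac{m-1}2$ define $p_1>2^*>p_2>\frac m{m-1}$ by
\[
 \frac m{p_1}=\frac{m-1}2-a,\qquad \frac m{p_2}=\frac{m-1}2+a .
\]
We always take $a$ so close to $\frac{m-1}2$ that $t_0:=p_1/(2^*-1)>m$. We also fix a real number $\mu\notin\spec(D)$.

\begin{Lem}\label{split}
There is $\delta_0>0$, independent of $n\le\infty$, with the following property. Let $\psi$ be a critical point of $\cl_{\la,n}$ and $u=|\psi|$. Suppose that $|u|_{2^*}\le C_0$, $1\le L<T\le\infty$ and $\int_{\{L<u\le T\}}u^{2^*}\le\delta_0$. Then $\psi=\psi'+\psi''$ with
\[
 |\psi'|_{p_1}\le C,\qquad |\psi''|_{p_2}\le CT^{-\frac{2a}{m-1}} .
\]
If $T=\infty$, then $\|\psi\|_{W^{1,t_0}}\le C$. Here $C$ depends on $L$ and $C_0$ but not on $n$, $T$, $\psi$. In particular, every critical point lies in $W^{1,t_0}\subset C^0\cap W^{1,2}$.
\end{Lem}

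\begin{proof}
We have $\psi=G_\mu(V\psi)$ with $V=\la-\mu+h_n(u)$ and $|V|\le C(1+u^{2^*-2})$. Write
\[
 V\psi=\xi_1+W\psi+\xi_2,\qquad \xi_1=1_{\{u\le L\}}V\psi,\quad W=1_{\{L<u\le T\}}V,\quad \xi_2=1_{\{u>T\}}V\psi .
\]
Define $t_1,t_2\in(1,m)$ by $\frac1{t_i}=\frac1{p_i}+\frac1m$. Then $G_\mu:L^{t_i}\to L^{p_i}$ is bounded, and $|W|_m^m\le C\delta_0$. For small $\delta_0$ the operator $G_\mu W$ therefore has norm at most $\frac12$ on $L^{p_1}$ and on $L^{p_2}$. Since $\psi\in L^{p_2}$, it is the sum of
\[
 \psi'=\sum_{j\ge0}(G_\mu W)^jG_\mu\xi_1\qquad\text{and}\qquad\psi''=\sum_{j\ge0}(G_\mu W)^jG_\mu\xi_2 .
\]
Clearly $|\psi'|_{p_1}\le C|\xi_1|_{t_1}\le C$. As $(2^*-1)t_2<2^*$,
\[
 |\psi''|_{p_2}\le C\Big(\int_{\{u>T\}}u^{(2^*-1)t_2}\Big)^{1/t_2}\le CT^{2^*-1-2^*/t_2}=CT^{-\frac{2a}{m-1}} .
\]
If $T=\infty$, then $\psi=\psi'$, so $|V\psi|_{t_0}\le C$ and $\|\psi\|_{W^{1,t_0}}\le C$. For a single critical point this applies with $L$ large.
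\end{proof}

\begin{Prop}\label{compact}
Let $\psi_j$ be critical points of $\cl_{\la,n_j}$ with $\sup_j\cl_{\la,n_j}(\psi_j)<\infty$. Assume either $(f_7^+)$ and $n_0\le n_j\le\infty$, or $(f_7^-)$ and $n_j=\infty$. Then a subsequence converges in $E\cap C^0$.
\end{Prop}

\begin{proof}
The number $b=m-\frac{m-1}2p$ satisfies $0<b\le1$ and $b<\frac{m-1}2$. We choose $a>b$ in Lemma~\ref{split}, and then $\theta\in(\frac12,1)$ with $2a(1-\theta)>b$.

By \eqref{AR} and the equation, $(\psi_j)$ is bounded in $W^{1,2_*}$. Hence so is $u_j=|\psi_j|$, and we may assume that $u_j\to u_\infty\in L^{2^*}$ almost everywhere. We drop the index $j$ where possible.

\medskip\noindent{\sc Step 1:} \emph{The largest scale of concentration.}
We apply the covering argument from Lions' vanishing lemma to dyadic truncations of $u$. For large integers $l$ put $T_l=2^l$ and $\eps_l=T_l^{-2/(m-1)}$, so that $T_l^{2^*}=\eps_l^{-m}=(T_l/\eps_l)^{2_*}$. Let
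\[
 y_l=T_l^{2^*}\vol\{u>T_l\},\qquad z_l=\max_{x\in M}\,T_l^{2^*}\vol\big(\{u>T_l\}\cap B_{\eps_l}(x)\big).
\]
Note that $\sum_ly_l\le C|u|_{2^*}^{2^*}\le C$. The function $v=\min\{(u-T_{l-1})_+,T_{l-1}\}$ equals $T_l/2$ on $\{u>T_l\}$. On a ball $B$ of radius $\eps_l$ the Sobolev inequality therefore gives
\[
 \Big(T_l^{2^*}\vol(\{u>T_l\}\cap B)\Big)^{\frac{m-1}{m+1}}\le C\int_B\big(|\nabla v|^{2_*}+\eps_l^{-2_*}v^{2_*}\big).
\]
Summing over a cover of $M$ by such balls with bounded overlap, we get
\[
 y_l\le Cz_l^{\frac2{m+1}}\Big(\int_{\{T_{l-1}<u\le T_l\}}|\nabla u|^{2_*}+y_{l-1}\Big).
\]
Consequently, for large $i$ and $i<k\le\infty$,
\begin{equation}\label{layer}
 \int_{\{T_i<u\le T_k\}}u^{2^*}\le C\sum_{i\le l<k}y_l\le C_1\sup_{i\le l<k}z_l^{\frac2{m+1}} .
\end{equation}
Fix $\delta>0$ with $C_1\delta^{2/(m+1)}\le\delta_0$. Then fix a large $i$ such that $T_l^{2^*}\vol\{u_\infty\ge T_l\}<\delta$ for all $l\ge i$. Let $k_j$ be the first $l\ge i$ with $z_l(u_j)\ge\delta$, and $k_j=\infty$ if there is none. Since $\limsup_j\vol\{u_j>T_l\}\le\vol\{u_\infty\ge T_l\}$, we have $k_j\to\infty$. By \eqref{layer}, Lemma~\ref{split} applies with $L=T_i$ and $T=T_{k_j}$.

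If $k_j=\infty$ infinitely often, then a subsequence is bounded in $W^{1,t_0}$, and we are done. Suppose not, and put $\eps=\eps_{k_j}\to0$. Then there are points $x=x_j$ with
\begin{equation}\label{core}
 \vol\big(\{u>\eps^{-\frac{m-1}2}\}\cap B_\eps(x)\big)\ge\delta\eps^m,
\end{equation}
and $\psi=\psi'+\psi''$ with $|\psi'|_{p_1}\le C$ and $|\psi''|_{p_2}\le C\eps^a$. We derive a contradiction. From now on all balls are centered at $x$.

\medskip\noindent{\sc Step 2:} \emph{A good annulus.}
Fix a large integer $l_0$. For some $r\in\{4^l\eps^\theta:1\le l\le l_0\}$ the annulus $A=B_{4r}\setminus B_r$ satisfies $\int_Au^{2^*}\le C/l_0$. So $V=\la-\mu+h_n(u)$ is as small as we wish in $L^m(A)$.

Let $\eta$ be a cut-off function supported in $A$, with $\eta=1$ on $A'=B_{3r}\setminus B_{2r}$ and $|\nabla\eta|\le C/r$. Put $d=\frac{m+1}2$, $\xi=\eta^d\psi$ and $N=\|\xi\|_{W^{1,2_*}}$. We have
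\[
 (D-\mu)\xi=V\xi+d\,\eta^{d-1}\nabla\eta\cdot\psi,\qquad \eta^{d-1}u=|\xi|^{1-\frac1d}u^{\frac1d},\qquad \frac1{2_*}=\frac{1-1/d}{2^*}+\frac1d .
\]
The elliptic estimate and H\"older's inequality yield
\[
 N\le C|V|_{L^m(A)}N+Cr^{-1}N^{1-\frac1d}|u|_{L^1(A)}^{\frac1d}.
\]
We absorb the first term and apply H\"older's inequality to $\psi'$ and $\psi''$:
\begin{equation}\label{neck}
 N\le Cr^{-\frac{m+1}2}|u|_{L^1(A)}\le C\big(r^a+(\eps/r)^a\big).
\end{equation}

\noindent{\sc Step 3:} \emph{The Pohozaev identity.}
Let $\rho$ be the distance from $x$. Let $\zeta$ be a cut-off function supported in $B_{3r}$, with $\zeta=1$ on $B_{2r}$ and $|\nabla\zeta|\le C/r$. The field $X=\zeta\rho\nabla\rho$ satisfies $|\nabla X-\zeta\,\mathrm{Id}|\le C(r^2+1_{A'})$. By the equation, $\Real(D\psi,\nabla_X\psi)$ is the derivative of $\frac\la2u^2+H_n(u)$ along $X$. We integrate this term by parts in Lemma~\ref{poh} and separate the contribution of $\zeta\,\mathrm{Id}$. This gives
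\[
 \Big|\int_M\zeta\,\Pi_{\la,n}(u)\Big|\le C\int_M(r^2+1_{A'})\big(u^2+u^{2^*}+u|\nabla\psi|\big)\le C(r^2+N^2).
\]
By \eqref{core}, together with \eqref{Pin} or $(f_7^-)$, the left-hand side is at least $c\delta\eps^b-Cr^m$. Using \eqref{neck} we arrive at
\[
 \eps^b\le C\big(\eps^{2\theta}+\eps^{2a\theta}+\eps^{2a(1-\theta)}\big).
\]
All three exponents on the right exceed $b$, which is impossible as $\eps\to0$.
\end{proof}

\section{The min-max scheme}

In this section $\cl=\cl_{\la,n}$ with $n\le\infty$, and $S^+$ is the unit sphere of $E_\la^+$. For $n=\infty$ the following reduction is in \cite[Section 5]{BX}. We include a short proof that also covers the truncations.

\begin{Lem}\label{red}
For $\phi\in S^+$ the restriction of $\cl$ to $\ehat_\la(\phi)$ has exactly one nontrivial critical point $\mathfrak m(\phi)$, and this is its unique maximizer. The functional $\cm_{\la,n}=\cl\circ\mathfrak m$ is even, of class $C^1$, and has a positive infimum. The map $\mathfrak m$ takes critical points and Palais-Smale sequences of $\cm_{\la,n}$ to those of $\cl$.
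\end{Lem}

\begin{proof}
We have $\cl(t\phi)=\frac12t^2+o(t^2)$ as $t\to0$, uniformly on $S^+$. Suppose that $\cl(t\phi+\chi)\ge0$ with $\chi\in E_\la^0\oplus E_\la^-$. By \eqref{growth}, for every $K$,
\[
 \tfrac12\|\chi^-\|^2+K\big(t^2|\phi|_2^2+|\chi|_2^2\big)\le\tfrac12t^2+C_K .
\]
Hence $\{\cl\ge0\}\cap\ehat_\la(\phi)$ is bounded, uniformly for $\phi$ in a compact set. By weak upper semicontinuity there is a maximizer. Its energy, and hence its component in $E_\la^+$, is bounded away from $0$.

Let $\psi\ne0$ be any critical point of the restriction. Put $V=h_n(|\psi|)$ and $B(\xi)=Q(\xi)-\int V|\xi|^2$. Then $\psi$ is $B$-orthogonal to $\ehat_\la(\phi)$. In particular $Q(\psi)>0$, so each element of $\ehat_\la(\phi)$ has the form $\xi=t\psi+\chi$, and
\begin{equation}\label{B}
 B(t\psi+\chi)=B(\chi)\le-\int_MV|\chi|^2\le0 .
\end{equation}
Since $s\mapsto H_n(\sqrt s)$ is strictly convex, $H_n(|\xi|)\ge H_n(|\psi|)+\frac12V(|\xi|^2-|\psi|^2)$. Thus $\cl(\xi)-\cl(\psi)\le\frac12B(\xi)\le0$. Equality forces $|\xi|=|\psi|$ and $V\chi=0$ almost everywhere, hence $\chi=0$ and $t=1$.

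Finally, $\mathcal K(\psi)=\int H_n(|\psi|)$ is weakly lower semicontinuous, and $\frac12\mathcal K'(\psi)[\psi]>\mathcal K(\psi)>0$ for $\psi\ne0$. The facts just proved are the hypotheses of \cite[Corollary 33]{SW}, and the remaining assertions are its conclusion.
\end{proof}

Let $\gen$ denote the Krasnoselskii genus, and set
\[
 \beta_{k,n}(\la)=\inf\Big\{\max_A\cm_{\la,n}:\ A=-A\subset S^+\text{ compact},\ \gen A\ge k\Big\}.
\]
We omit the index $n=\infty$, so $\beta_1(\la)=c(\la)$. We use Lusternik-Schnirelmann theory \cite[Section II.5]{St} in the following form. If the Palais-Smale condition holds at $\beta_{k,n}$, this number is a critical value. If it also equals $\beta_{k+j,n}$, the critical set at this level has genus at least $j+1$. In particular, by Lemma~\ref{PS},
\begin{equation}\label{crit}
 c(\la)<\gc\quad\Longrightarrow\quad\text{\eqref{NLD} has a ground state.}
\end{equation}

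Upper bounds will come from the Legendre transform $H^*(\tau)=\max_{s\ge0}(\tau s-H(s))$. Since $F\ge0$, it satisfies $H^*(\tau)\le\tau^{2_*}/2_*$.

\begin{Lem}\label{dual}
Let $w\in W^{1,2_*}$ with $Q(w)>0$, and let $\va=(D-\la)w$. Then
\[
 \cm_\la\Big(\frac{w^+}{\|w^+\|}\Big)\le\sup_{t\ge0}\Big(\int_MH^*(t|\va|)-\frac{t^2}2Q(w)\Big)\le\frac1{2m}\bigg(\frac{|\va|_{2_*}^2}{Q(w)}\bigg)^m .
\]
\end{Lem}

\begin{proof}
For $\xi=tw+\chi\in\ehat_\la(w)$ we have
\[
 \tfrac12Q(\xi)\le\tfrac{t^2}2Q(w)+t(\va,\chi)_2=(t\va,\xi)_2-\tfrac{t^2}2Q(w).
\]
Now use $t|\va||\xi|-H(|\xi|)\le H^*(t|\va|)$. The second inequality follows from $H^*(\tau)\le\tau^{2_*}/2_*$ by maximizing in $t$.
\end{proof}

Lower bounds will come from the next lemma. It is a nonlinear counterpart of the finite strict singularity of critical Sobolev embeddings, for which see \cite{LM}. The proof uses coefficient thresholding, a standard tool of nonlinear approximation.

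\begin{Lem}\label{genus}
For each $\delta>0$ the set $A_\delta=\{\phi\in S^+:|\phi|_{2^*}\ge\delta\}$ has finite genus.
\end{Lem}

\begin{proof}
A partition of unity and local trivializations give a bounded linear map $\phi\mapsto v$ from $E$ to some $H^{1/2}(\R^m,\R^d)$, with $|\phi|_{2^*}\le C|v|_{2^*}$. Let $v_j$, $j\in\Z$, be the Littlewood-Paley pieces of $v$. The refined Sobolev inequality \cite{GMO} states that
\[
 |v|_{2^*}\le C\|v\|_{\dot H^{1/2}}^{2/2^*}\Big(\sup_j2^{-j\frac{m-1}2}|v_j|_\infty\Big)^{1-2/2^*}.
\]
For a fixed small $\varrho>0$, Bernstein's inequality $|\nabla v_j|_\infty\le C2^j|v_j|_\infty$ and Parseval's identity give
\[
 |v_j|_\infty\le2\sup_{z\in\Z^m}|v_j(2^{-j}\varrho z)|,\qquad \sum_{z\in\Z^m}|v_j(2^{-j}\varrho z)|^2=(2^j/\varrho)^m|v_j|_2^2 .
\]
List the components of all the vectors $2^{-j\frac{m-1}2}v_j(2^{-j}\varrho z)$ as $c_1(\phi),c_2(\phi),\dots$. These are real linear functionals with $\sum_ic_i(\phi)^2\le C\|\phi\|^2$. Moreover, there is $\tau>0$ with $\sup_i|c_i(\phi)|>\tau$ on $A_\delta$.

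Put $d_i=\operatorname{sign}(c_i)(|c_i|-\tau)_+$. The map $\phi\mapsto(d_i(\phi))\in\ell^2$ is odd and Lipschitz. On $A_\delta$ the number of nonzero $d_i(\phi)$ lies between $1$ and a fixed integer $K$. Hence
\[
 A_\delta\to\R^K,\qquad\phi\mapsto\Big(\sum_id_i(\phi)\,i^{-l}\Big)_{l=1,\dots,K},
\]
is odd and continuous, and by Vandermonde's determinant it has no zero. So $\gen A_\delta\le K$.
\end{proof}

\section{Test spinors and energy estimates}

\subsection{Concentrating spinors}

Let $S=(H^*)'$, which is the inverse function of $s\mapsto h(s)s$. It is increasing, and $S(\tau)\le\tau^{2_*-1}$. By $(f_2)$, $S(\tau)/\tau^{2_*-1}\to1$ as $\tau\to\infty$.

\begin{Prop}\label{test}
Let $\la\in\R$ and $0<\theta<1$. Put $\vartheta=\theta^{2/(m-1)}$ and $\la_\theta=\min\{\theta^2\la,\theta^{-2}\la\}$. Then, as $\eps\to0$,
\begin{equation}\label{main-est}
 c(\la)\le\gc-\frac{\la_\theta}2I(\eps)-\vartheta^mJ(\eps/\vartheta)+e(\eps)+o(I(\eps)).
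\end{equation}
Here $e(\eps)=0$ if $\la\notin\spec(D)$, and $e(\eps)=C\eps^{\frac{m-1}2}S(C\eps^{\frac{m-1}2})$ otherwise. In particular $c(\la)\le\gc$.
\end{Prop}

\begin{proof}
Write $I=I(\eps)$. In all dimensions $\eps^{m-1}\le\eps^{m/2}=o(I)$. We first note that for fixed $s_0$,
\begin{equation}\label{small}
 \int_{|x|<1}|x|U_\eps^2=o(I),\qquad |U_\eps|^2_{L^{2_*}(|x|<1)}=o(I),\qquad\int_{\{|x|<1,\ U_\eps<s_0\}}F(U_\eps)=o(I).
\end{equation}
For the first two, the region $|x|<r$ contributes at most $CrI$ by H\"older's inequality, and the rest at most $C_r\eps^{m-1}$. For the third, use $F(s)=o(s^2)$ as $s\to0$, and the fact that $\{U_\eps\ge s\}$ lies in a ball of radius $C_s\sqrt\eps$. Note also that $J(\eps)\to0$ by $(f_2)$.

\medskip\noindent{\sc Step 1:} \emph{The test spinor.}
Take normal coordinates at a point of $M$ and the Bourguignon-Gauduchon trivialization, which is a fiberwise isometry. In it $d\vol_g=(1+O(|x|^2))dx$, and by \cite[Proposition 3.2]{AGHM},
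\[
 |D\xi-D_{\R^m}\xi|\le C\big(|x||\xi|+|x|^2|\nabla\xi|\big).
\]
Let $v=\eta\Psi_\eps$, where $\eta$ is a fixed cut-off function with small support and $\eta=1$ near $0$. Put $\va_\eps=|v|^{2^*-2}v$. Since $|x||\nabla\Psi_\eps|\le CU_\eps$, the error $R=Dv-\va_\eps$ satisfies $|R|\le C|x|U_\eps$. From \eqref{small} and $|x|^2U_\eps^{2^*}\le m\eps U_\eps^2$ we obtain
\[
 |v|_2^2=I+o(I),\qquad A:=|v|_{2^*}^{2^*}=|\va_\eps|_{2_*}^{2_*}\le2m\gc+o(I),\qquad A\to2m\gc .
\]
We shall apply Lemma~\ref{dual} to $w=G_\la\va_\eps$. Then $\va=\va_\eps-\va_\eps^0$, where
\[
 b:=|\va_\eps^0|_\infty\le C|\va_\eps|_1\le C\eps^{\frac{m-1}2}.
\]
With $Z=R-\la v$ we have $\va_\eps=(D-\la)v-Z$. Therefore, by \eqref{small},
\begin{equation}\label{Qw}
\begin{aligned}
 Q(w)=(\va_\eps,G_\la\va_\eps)_2&=A-(Z,v)_2+2(Z,v^0)_2+(Z,G_\la Z)_2\\
 &=A+\la|v|_2^2-(R,v)_2+O\big(|Z|_{2_*}^2+|v|_{2_*}^2\big)=A+\la I+o(I).
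\end{aligned}
\end{equation}

\noindent{\sc Step 2:} \emph{The nonlinear term.}
Both $|\va|_{2_*}^{2_*}$ and $Q(w)$ tend to $2m\gc$. The function $t^{2_*}/2_*-t^2/2$ attains its maximum $\frac1{2m}$ only at $t=1$. So for $t\notin[\theta,1/\theta]$ the expression in Lemma~\ref{dual} stays below $\gc$ by a fixed amount. As the right-hand side of \eqref{main-est} tends to $\gc$, we need only consider $t\in[\theta,1/\theta]$.

For $\tau,\tau'\ge0$ we have $H^*(\tau+\tau')\le H^*(\tau)+\tau'S(2\tau)+\tau'S(2\tau')$. We use this with $\tau=t|\va_\eps|$ and $\tau'=tb$. Since $b\int S(2t|\va_\eps|)\le Cb|v|_1\le C\eps^{m-1}$, we get
\begin{equation}\label{ker}
 \int_MH^*(t|\va|)\le\int_MH^*(t|\va_\eps|)+e(\eps)+o(I).
\end{equation}
Next, $H^*(\tau)=\tau S(\tau)-H(S(\tau))\le\tau^{2_*}/2_*-F(S(\tau))$. Because $\theta^{2_*-1}>\theta$, there is $s_0$ with $S(\theta s^{2^*-1})\ge\theta s$ for $s\ge s_0$. On $\{U_\eps\ge s_0\}$ we have $\eta=1$ and $d\vol_g=(1+O(\eps))dx$. Also $\theta U_\eps(x)=U_{\eps/\vartheta}(x/\vartheta)$. Using \eqref{small} once more, we find
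\begin{equation}\label{gain}
\begin{aligned}
 \int_MH^*(t|\va_\eps|)&\le\frac{t^{2_*}}{2_*}A-(1+O(\eps))\int_{\{U_\eps\ge s_0\}}F(\theta U_\eps)\,dx\\
 &=\frac{t^{2_*}}{2_*}A-\vartheta^mJ(\eps/\vartheta)+o(I).
\end{aligned}
\end{equation}
Inserting \eqref{Qw}--\eqref{gain} into Lemma~\ref{dual} gives \eqref{main-est}.
\end{proof}

\subsection{Oscillating spinors}

\begin{Prop}\label{wave}
For each $k$ we have $\beta_k(\la)\to0$ as $|\la|\to\infty$, uniformly in $f$.
\end{Prop}

\begin{proof}
Use geodesic polar coordinates $(\rho,\omega)$ at some point. Fix a closed sector $\Omega=\{r\le\rho\le2r,\ \omega\in\Theta\}$, where $r$ is small and $\Theta\subset S^{m-1}$ is a small cap. Clifford multiplication by $i\nabla\rho$ is a Hermitian involution. It anticommutes with vectors orthogonal to $\nabla\rho$, so $1$ is an eigenvalue. Since $\Omega$ is contractible, it carries a smooth unit spinor $\xi_0$ with $i\nabla\rho\cdot\xi_0=\xi_0$.

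Fix $0\ne\eta\in C_c^\infty(r,2r)$. For $\zeta\in C_c^\infty(\operatorname{int}\Theta)$ put $\xi=\eta(\rho)\zeta(\omega)\xi_0$. Then $|\nabla_{\nabla\rho}\xi|_2\le C|\xi|_2$ with $C$ independent of $\zeta$. For real $\nu\ne0$ let
\[
 v=\frac1{2\nu}(D+\nu)(e^{i\nu\rho}\xi)=e^{i\nu\rho}\Big(\xi+\frac{D\xi}{2\nu}\Big).
\]
For a function $a$ we have $D^2(a\xi)=aD^2\xi-2\nabla_{\nabla a}\xi-(\dv\nabla a)\xi$. Hence
\[
 (D-\nu)v=e^{i\nu\rho}\Big(\frac{D^2\xi}{2\nu}-i\nabla_{\nabla\rho}\xi-\frac i2(\dv\nabla\rho)\xi\Big).
\]
Let $\zeta$ range over a finite-dimensional space $Y$. For $|\nu|\ge\nu_0(Y)$ it follows that $|v|_2\ge\frac12|\xi|_2$ and $|(D-\nu)v|_2\le C_1|v|_2$. The constant $C_1$ does not depend on $Y$.

Let $L\ge2C_1$. Choose a real $k$-dimensional space $Y$ of functions supported in a cap so small that $\vol(\operatorname{supp}\xi)\le L^{-2m}$. Take $\nu=\la+L$ with $|\la|$ large, and normalize $|v|_2=1$. Put $\va=v^+$ and $w=G_\la\va$. Since $|D-\nu|\ge L$ on $E_\la^0\oplus E_\la^-$,
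\[
 |v-\va|_2\le C_1/L\le\tfrac12,\qquad |\va|_2^2\ge\tfrac34,\qquad Q(\va)\le C_1+L\le2L .
\]
The Cauchy-Schwarz inequality on $E_\la^+$ gives $|\va|_2^4\le Q(\va)Q(w)$, so $Q(w)\ge\frac1{4L}$. H\"older's inequality gives $|\va|_{2_*}\le|v|_{2_*}+C|v-\va|_2\le C/L$.

The map $\zeta\mapsto w$ is linear and injective. Its image therefore meets $S^+$ in a sphere of genus $k$. On this sphere $\cm_\la\le(C/L)^m$ by Lemma~\ref{dual}. As $L$ is arbitrary and no choice involved $f$, the claim follows.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{crit}, existence follows once we know that $c(\la)<\gc$.

a) If $m\ge3$, then $e(\eps)\le C\eps^{\frac{m(m-1)}{m+1}}=o(I(\eps))$. If $m=2$, then $e(\eps)=0$ by assumption. Choose a finite $\kappa'\le\kappa(f)$ with $\la+\kappa'>0$. Then choose $\theta$ so close to $1$ that $\la_\theta+\vartheta^{m-1}\kappa'>0$. Since $I(\eps/\vartheta)/I(\eps)\to1/\vartheta$, Proposition~\ref{test} gives, along a suitable sequence $\eps\to0$,
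\[
 c(\la)\le\gc-\tfrac12\big(\la_\theta+\vartheta^{m-1}\kappa'+o(1)\big)I(\eps)<\gc .
\]

b) By $(f_6)$ we have $S(\tau)\le C\tau^{q'-1}$ for small $\tau$, so $e(\eps)\le C\eps^{q'/2}$. Also $I(\eps)=o(\eps^{q'/2})$, because $q'<2$. On the other hand, $U_\eps\ge\eps^{-1/2}$ for $|x|<\eps$. With $s=\eps^{-1/2}$ this gives
\[
 \eps^{-q'/2}J(\eps)\ge\pi F(s)/s^{4-q'},
\]
which is unbounded as $\eps\to0$. So the term containing $J$ dominates in \eqref{main-est} along a sequence, and $c(\la)<\gc$.

c) This case and the limit $c(\la)\to0$ follow from Proposition~\ref{wave} with $k=1$. More generally, given $k$, we have $\beta_{2k-1}(\la)<\gc$ for large $|\la|$. A finite union of $S^1$-orbits in $S^+$ has genus at most $2$. Hence either there are infinitely many critical orbits, or $\beta_1<\beta_3<\dots<\beta_{2k-1}$. In both cases there are at least $k$ orbits.

It remains to study $c$ on $[\la_{k-1},\la_k)$. On this interval the half-spaces $\ehat_\la(w)$ do not depend on $\la$, so $c$ is nonincreasing. By \eqref{AR}, the maximizer $\psi$ of $\cl_\la$ on a half-space satisfies $|\psi|_2^2\le C(1+\cl_\la(\psi))$. For $\la'>\la$ close to $\la$ we evaluate $\cl_{\la'}$ at $\psi$ and obtain
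\[
 1+c(\la')\ge\big(1-C(\la'-\la)\big)(1+c(\la)).
\]
This proves continuity. Finally, let $w$ be an eigenspinor for $\la_k$. Lemma~\ref{dual} and H\"older's inequality give
\begin{equation}\label{eig}
 c(\la)\le\frac{(\la_k-\la)^m}{2m}\bigg(\frac{|w|_{2_*}}{|w|_2}\bigg)^{2m}\le\frac{(\la_k-\la)^m}{2m}\vol(M),
\end{equation}
so $c(\la)\to0$ as $\la\nearrow\la_k$.\qed

\subsection{Proof of Theorem \ref{T2}}

The nonexistence statements rest on the following inequality.

\begin{Lem}\label{sphere}
Let $M=S^m$ and $-\frac m2\le\la\le0$. Every nontrivial solution $\psi$ of \eqref{NLD} satisfies
\[
 \int_{S^m}\big(h(|\psi|)+\la\big)_+^m\ge2m\gc .
\]
\end{Lem}

\begin{proof}
Put $W=(h(|\psi|)+\la)_+$. There is no eigenvalue in $(\la,0]$, so $\ehat_\la(\psi)=\ehat_0(\psi)$. By \eqref{B}, each $\xi$ in this half-space satisfies
\[
 \frac12(D\xi,\xi)_2-\frac1{2^*}|\xi|_{2^*}^{2^*}\le\int_{S^m}\Big(\frac12W|\xi|^2-\frac1{2^*}|\xi|^{2^*}\Big)\le\frac1{2m}|W|_m^m .
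\]
Suppose the right-hand side were below $\gc$. Then \eqref{crit}, applied with $\la=0$ and $f=0$, would give a solution contradicting Proposition~\ref{bubble}.
\end{proof}

\noindent\emph{Proof of a) and b).}
Let $f=0$ and $\la\in[-\frac m2,0)$, or let $f$ and $\la$ be as in b). Then $(h(s)+\la)_+<s^{2^*-2}$ and $f(s)s^2\ge2F(s)$ for $s>0$. By Lemma~\ref{sphere} and Proposition~\ref{test}, every nontrivial solution satisfies
\[
 \cl_\la(\psi)\ge\frac1{2m}|\psi|_{2^*}^{2^*}>\gc\ge c(\la).
\]
So there is no ground state.

Now let $f=0$ and $\la\notin[-\frac m2,0)$. The first eigenvalue $\la_k>\la$ satisfies $\la_k-\la\le\frac m2$. If $c(\la)<\gc$, we use \eqref{crit}. Otherwise equality holds throughout \eqref{eig}, so $|w|$ is constant. Scaled to $|w|^{2^*-2}=\la_k-\la$, the spinor $w$ is a solution with energy $c(\la)$.

\medskip\noindent\emph{Proof of c).}
Here $2^*=4$ and $c(-1)\le\gc=\pi$. Suppose the claim is false. Then there are $\delta_j\to0$, functions $f_j\le\delta_j\min\{s^2,s^{2/3}\}$, and nontrivial solutions $\psi_j$ with energy at most $\pi$. They are continuous by Lemma~\ref{split}. We drop the index $j$, pass to subsequences freely, and put
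\[
 u=|\psi|,\qquad Y=\int\min\{u^4,u^2\}>0,\qquad b=|\psi^0|_\infty,\qquad\xi=\psi-\psi^0 .
\]
The energy bound and Lemma~\ref{sphere} say that
\[
 \int\big(u^4+2f(u)u^2-4F(u)\big)\le4\pi\le\int(h(u)-1)_+^2 .
\]
In particular $\int u^4\le4\pi+o(1)$. Since $h(u)^2-(h(u)-1)_+^2\ge\min\{u^4,u^2\}$, we also get
\begin{equation}\label{Y}
 Y\le\int\big(f(u)^2+4F(u)\big)\le C\delta\Big(Y+\int_{\{u>1\}}u^{8/3}\Big).
\end{equation}
Thus $Y\to0$, and $b\le C|u|_1\le CY^{1/4}$. We shall bound the last integral in \eqref{Y} by $CY$, which is a contradiction for small $\delta$.

As $\int h(u)^2\ge4\pi$ and $Y\to0$, we have $\eps:=(\max u)^{-2}\to0$. Take normal coordinates at a maximum point $x$ of $u$. By elliptic estimates, $\eps^{1/2}\psi(\eps\,\cdot)$ converges locally uniformly to a solution of $D\Psi=|\Psi|^2\Psi$ on $\R^2$. It satisfies $|\Psi(0)|=\max|\Psi|=1$ and $\int|\Psi|^4\le4\pi$. Since $D\Psi\in L^{4/3}$, it lies in $\dot H^{1/2}$. By Proposition~\ref{bubble}, $\Psi$ is a bubble centered at $0$. Hence $\Real(\Psi,\Psi_0)>0$ everywhere for some unit spinor $\Psi_0$, and $\int|\Psi|^4=4\pi$. With $O_R=S^2\setminus B_{R\eps}(x)$ it follows that
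\[
 \eta(R):=\limsup_{j\to\infty}|\xi|_{L^4(O_R)}\to0\qquad\text{as }R\to\infty .
\]
We have $\xi=G_{-1}(h(u)\psi)$ and $W^{1,8/7}\subset L^{8/3}$. We use $u\le\eps^{-1/2}$ on $B_{R\eps}(x)$ and $u\le b+|\xi|$ on $O_R$ to get
\[
 |\xi|_{8/3}\le C|u^3|_{8/7}\le C\big(R^{7/4}\eps^{1/4}+b^3+|\xi|_{L^4(O_R)}^2|\xi|_{8/3}\big).
\]
Fixing one large $R$, we conclude that
\begin{equation}\label{xi}
 |\xi|_{8/3}\le C(\eps^{1/4}+b^3).
\end{equation}

Now we use the kernel. Let $\chi\in\ker(D+1)$ satisfy $\chi(x)=\Psi_0$. The equation gives $(h(u)\psi,\chi)_2=0$. For $R\ge1$ the ball $B_{R\eps}(x)$ contributes at least $(c_0+o(1))\eps^{1/2}$ to this integral, where $c_0=\int_{|y|<1}|\Psi|^2\Real(\Psi,\Psi_0)\,dy>0$. Hence, with $C$ independent of $R$,
\[
 (c_0+o(1))\eps^{1/2}\le C\int_{O_R}u^3\le Cb^3+C|\xi|_{L^4(O_R)}|\xi|_{8/3}^2\le Cb^3+C(\eta(R)+o(1))\eps^{1/2}.
\]
For large $R$ this yields $\eps^{1/2}\le Cb^3$. Then $|\xi|_{8/3}\le Cb^{3/2}$ by \eqref{xi}. Since $b\to0$, we have $u\le2|\xi|$ on $\{u>1\}$. Therefore
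\[
 \int_{\{u>1\}}u^{8/3}\le Cb^4\le CY,
\]
as required.\qed

\subsection{Proof of Theorem \ref{T3}}

Part a) is Proposition~\ref{compact} with $n_j=\infty$. For b) we bound $\beta_{k,n}=\beta_{k,n}(\la)$ from both sides, independently of $n$.

Let $X_k\subset E_\la^+$ be a real $k$-dimensional space spanned by eigenspinors. On $X_k\oplus E_\la^0\oplus E_\la^-$ we have $Q(\psi)\le C_k|\psi|_2^2$. By \eqref{growth},
\[
 \beta_{k,n}\le\vol(M)\,\max_{s\ge0}\big(C_ks^2-cs^{\bar p}+C\big)<\infty .
\]
Next let $\delta>0$, and use Lemma~\ref{genus} to fix $k>\gen A_\delta$. Every compact symmetric subset of $S^+$ of genus at least $k$ contains some $\phi$ with $|\phi|_{2^*}<\delta$. For this $\phi$, again by \eqref{growth},
\[
 \cm_{\la,n}(\phi)\ge\cl_{\la,n}(\phi/\delta)\ge\frac1{2\delta^2}-C .
\]
So $\beta_{k,n}\ge\frac1{2\delta^2}-C$, with $C$ independent of $\delta$ and $n$.

For finite $n\ge n_0$, Lemmas~\ref{PS} and~\ref{red} provide a critical point $\psi_n$ of $\cl_{\la,n}$ at the level $\beta_{k,n}$. By Proposition~\ref{compact}, a subsequence of $(\psi_n)$ is uniformly bounded. Thus $|\psi_n|_\infty\le n$ for some $n$. This $\psi_n$ solves \eqref{NLD}, and
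\[
 \cl_\la(\psi_n)=\beta_{k,n}\ge\frac1{2\delta^2}-C .
\]
Since $\delta$ is arbitrary, the energies of the solutions are unbounded.\qed

\end{document}
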